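\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the weak error bound for the spectrally regularized Dean--Kawasaki equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
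\maketitle

\begin{abstract}
Damnjanovi\'c, Djurdjevac and Perkowski compared the Laplace transforms of a spectrally regularized Dean--Kawasaki equation and of the empirical measure of independent Brownian particles. Their bound is uniform in time and gives superpolynomial convergence for smooth test functions and uniformly positive initial densities. We prove it by an elementary and self-contained argument. One application of the Schwarz lemma replaces the Besov regularity theory for the dual Hamilton--Jacobi--Bellman equation. One linear inequality for a logarithmic moment generating function replaces the moment, maximum and tail estimates for the solution. The resulting bound is slightly stronger than the original.

\smallskip
\noindent\textbf{MSC Classification: }60H15, 60H35, 60J60, 60K35
\end{abstract}

\section*{Introduction}

Fluctuating hydrodynamics describes the density of $N$ independent Brownian particles on the torus $\T^d=\R^d/\Z^d$ by the Dean--Kawasaki equation \cite{Dea96,Kaw94}
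\[
  \partial_t\rho=\frac12\Delta\rho+\frac1{\sqrt N}\nabla\cdot(\sqrt\rho\,\xi),
\]
driven by an $\R^d$-valued space-time white noise $\xi$. Konarovskyi, Lehmann and von Renesse \cite{KLvR19} proved that its martingale problem is solved by the empirical measure and by nothing else. A function-valued model therefore has to be regularized, and one then asks how well it reproduces the statistics of the particles.

Two kinds of answers are available. Spatial discretizations can reach any prescribed order of weak convergence, up to an error caused by their negative values. This was shown by Cornalba and Fischer \cite{CF23} and extended to interacting particles in \cite{CFIR23} and to discontinuous Galerkin schemes in \cite{ACS26}; see \cite{CWZ26} for a first-order scheme for active matter. The SPDEs with truncated noise in \cite{DKP24,DJP25} remain nonnegative, and the rates known for them are fixed powers of $N$, up to logarithms.

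Damnjanovi\'c, Djurdjevac and Perkowski \cite{DDP26} introduced a model of the first kind,
\begin{equation}\label{eq:spde}
  \mathrm{d}u_t=\frac12\Delta u_t\dd t+\frac1{\sqrt N}\nabla\cdot\bigl(K_\varepsilon*(f(u_t^+)\dd W_t)\bigr),
\end{equation}
in which $K_\varepsilon$ is a smooth cut-off at frequency $1/\varepsilon$ and $f$ is the square root or an approximation of it. Their main theorem \cite[Theorem~1.3]{DDP26} bounds
\[
  \bigl|\E[e^{\langle u_t,\varphi\rangle}]-\E[e^{\langle\mu_t,\varphi\rangle}]\bigr|
\]
uniformly in $t$, where $\mu_t$ is the empirical measure and $\varphi$ is complex-valued. It shows that this one model converges faster than every power of $N$ if $f=\sqrt{\cdot}$, $\varphi$ is smooth and the initial density is bounded away from zero. We are not aware of a second proof of this theorem, and the purpose of this note is to give a short one.

We keep the outer structure of the argument, which is already simple. The Laplace duality of \cite{KLvR19}, applied to weak errors in \cite{DKP24}, suggests testing $u$ against the Cole--Hopf solution $\psi_r=N\log(p_r*e^{\varphi/N})$, where $p_r$ is the heat kernel. The splitting of the resulting error terms is that of \cite{DDP26}. Most of the work in \cite{DDP26} goes into two estimates, and we obtain both differently.

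The first is the cut-off error $\psi_r-K_\varepsilon*\psi_r$. In \cite[Lemma~5.3]{DDP26} it is controlled through the Besov regularity of $\psi_r$, which rests on a composition theorem from \cite{RS96}, transferred to the torus, and on heat flow estimates for Littlewood--Paley blocks. We need no higher regularity estimate for $\psi_r$. If $\varphi$ has only low frequencies, then so do the first $m$ terms in the expansion of $\psi_r$ in powers of $\varphi$, and $K_\varepsilon$ leaves these terms unchanged. The hypotheses of the theorem force $\|\varphi/N\|_\infty\le\varepsilon$, so the remainder has relative size $\varepsilon^m$. The Schwarz lemma makes this rigorous, and the same application also absorbs the high frequencies of a general $\varphi$ (Lemma~\ref{lem:cutoff}).

The second estimate concerns the exponential moments and the negative part of $u$. In \cite[Section~3]{DDP26} the fluctuation $v_t=u_t-p_t*u_0$ is bounded in every $L^p$ by the Burkholder--Davis--Gundy inequality with the sharp growth in $p$. These bounds are upgraded to the uniform norm and then converted into tails and exponential moments. We work directly with $\log\E[e^{\lambda|v_t(x)|}]$. Since the noise coefficient grows like a square root, this function satisfies a linear convolution inequality whose kernel has mass at most $1/2$ (Lemma~\ref{lem:mgf}). Its $L^1$ norm gives the exponential moments of $u$, and its $L^\infty$ norm gives the negative part. No estimate of $\|v_t\|_\infty$ is needed, which also removes a logarithmic loss from the dynamic error.

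Section~\ref{sec:main} states the theorem and deduces it from three mutually independent ingredients. These are the bounds on $u$ in Section~\ref{sec:negative}, the initial error in Section~\ref{sec:initial}, and the duality and cut-off error in Section~\ref{sec:HJB}. The appendix proves the standard kernel estimates that we use. No result of \cite{DDP26} enters the proof. The other results of that paper, on well-posedness, localized test functions and lower bounds, are not treated here.

\paragraph{Notation}
The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $a^2:=a\cdot a$ for $a\in\C^d$. The quadratic variation of $M$ is $[M]$. The heat kernel of $\frac12\Delta$ on $\T^d$ is $p_r$, and
\[
  \omega(r):=\|\nabla p_r\|_{L^1},\qquad r>0.
\]
We set $p_0*\varphi:=\varphi$ and $\omega(0):=\infty$. The norm of $C^\alpha=B^\alpha_{\infty,\infty}$ is $\|\varphi\|_{C^\alpha}=\sup_{j\ge-1}2^{j\alpha}\|\Delta_j\varphi\|_\infty$, with Littlewood--Paley blocks $\Delta_j$. The constants $c,C>0$ and those implicit in $\lesssim$ depend only on $d$ and on the data $\chi,C_f$ introduced below. Any further dependence is shown by a subscript.

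\section{Main result}\label{sec:main}

Let $B^1,\dots,B^N$ be independent Brownian motions on $\T^d$, each with initial density $\rho_0\in L^\infty$, and let $\mu_t=\frac1N\sum_i\delta_{B^i_t}$. The essential infimum and supremum of $\rho_0$ satisfy $0\le\rho_{\min}\le1\le\rho_{\max}$. Fix a real, even $\chi\in C_c^\infty(\R^d)$ and $0<r_0<r_1$ such that $\chi(k)=1$ for $|k|\le r_0$ and $\chi(k)=0$ for $|k|>r_1$. Put
\[
  K_h(x):=\sum_{k\in\Z^d}\chi(hk)e^{2\pi ik\cdot x},\qquad h>0.
\]
In \eqref{eq:spde}, $W$ is a cylindrical Wiener process on $L^2(\T^d;\R^d)$, and $f\in C(\R_+,\R)$ satisfies $f(x)^2\le C_fx$ for some $C_f\ge1$.

\begin{definition}[Mild and weak solution]
Let $q_r:=p_r*\nabla K_\varepsilon$. A continuous adapted process $u$ with values in $L^2(\T^d)$ is a mild and weak solution of \eqref{eq:spde} if
\begin{equation}\label{eq:mild}
  u_t=p_t*u_0+v_t,\qquad
  v_t(x)=\frac1{\sqrt N}\int_0^t\bigl\langle f(u_s^+)\,q_{t-s}(x-\cdot),\mathrm{d}W_s\bigr\rangle,
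\end{equation}
and if for all $\phi\in C^\infty(\T^d)$
\begin{equation}\label{eq:weak}
  \mathrm{d}\langle u_t,\phi\rangle=\frac12\langle u_t,\Delta\phi\rangle\dd t
  -\frac1{\sqrt N}\bigl\langle f(u_t^+)\,K_\varepsilon*\nabla\phi,\mathrm{d}W_t\bigr\rangle.
\end{equation}
\end{definition}

As in \cite{DDP26}, we measure the strength of the noise by
\[
  \delta:=\varepsilon^{-d/2}N^{-1/2},\qquad \kappa:=\delta\sqrt{1\vee d\log(1/\varepsilon)}.
\]

\begin{assumption}[Scaling]\label{ass}
In all that follows, $0<\varepsilon\le1$ and $\delta\le1$.
\end{assumption}

By Lemma~\ref{lem:kernels} we can fix $\Lambda,A\ge1$, depending only on $d,\chi,C_f$, such that
\begin{equation}\label{eq:constants}
  \sup_{h>0}\|K_h\|_{L^1}\le\Lambda,\qquad
  4C_f\|K_\varepsilon\|_{L^2}^2+2\|K_\varepsilon\|_\infty\le A\varepsilon^{-d}.
\end{equation}
We call $\lambda\ge0$ \emph{admissible} if $A\delta^2\lambda\le1$.

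The initial condition of \cite{DDP26} is
\[
  \bar u:=\rho_0+\one_G\,\nu,\qquad \nu:=K_\varepsilon*(\mu_0-\rho_0),\qquad
  G:=\{\|\nu\|_\infty\le\rho_{\min}/2\}.
\]
From now on, $u$ is any mild and weak solution with $\operatorname{law}(u_0)=\operatorname{law}(\bar u)$. Since $\int\nu=0$, both $\bar u$ and $u_0$ are probability densities, and
\begin{equation}\label{eq:u0}
  \rho_0/2\le u_0\le2\rho_0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\gamma:=1/(16A\Lambda)$. There is $c>0$ such that for all $t\ge0$, all $\alpha>0$ and all $\varphi\in C^\alpha(\T^d,\C)$ with $\nabla\varphi\in L^\infty$ and $\delta^2\|\varphi\|_\infty\le\gamma$,
\[
  \bigl|\E[e^{\langle u_t,\varphi\rangle}]-\E[e^{\langle\mu_t,\varphi\rangle}]\bigr|
  \lesssim_\alpha\frac{e^{4\|\varphi\|_\infty}}{N^{1/2}}\,\mathcal E_{\mathrm{in}}
  +\frac{e^{8\|\varphi\|_\infty}}{N}\,\mathcal E_{\mathrm{dyn}},
\]
where
\begin{align*}
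  \mathcal E_{\mathrm{in}}&:=\varepsilon^\alpha\|\varphi\|_{C^\alpha}
   +\|\varphi\|_\infty\exp\Bigl(-c\frac{\rho_{\min}^2}{\kappa^2\rho_{\max}}\Bigr),\\
  \mathcal E_{\mathrm{dyn}}&:=\varepsilon^\alpha\|\nabla\varphi\|_\infty\|\varphi\|_{C^\alpha}
   +\Bigl(\|\mathrm{id}-f^2\|_\infty
   +\delta\rho_{\max}^{1/2}\exp\Bigl(-c\frac{\rho_{\min}^2}{\delta^2\rho_{\max}}\Bigr)\Bigr)\|\nabla\varphi\|_\infty^2.
\end{align*}
\end{theorem}

Since $\delta\le\kappa$ and $\gamma\le\pi/4$, this contains \cite[Theorem~1.3]{DDP26}; see Remark~\ref{rem:compare}.

\begin{proof}
The hypothesis on $\varphi$ says that $\|\varphi\|_\infty\le\gamma N\varepsilon^d$. In particular
\begin{equation}\label{eq:small}
  \|\varphi\|_\infty\le\frac{N\varepsilon}{16\Lambda}.
\end{equation}
Both $16\|\varphi\|_\infty$ and $1/A$ are admissible, so Corollary~\ref{cor:u} gives, uniformly in $s$,
\begin{equation}\label{eq:moments}
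  \E\bigl[e^{16\|\varphi\|_\infty\|u_s\|_{L^1}}\bigr]\le4e^{32\|\varphi\|_\infty},\qquad
  \E\bigl[\|u_s\|_{L^1}^2\bigr]\lesssim1.
\end{equation}
We may assume that $\varphi$ is smooth. Indeed, replacing $\varphi$ by $p_h*\varphi$ increases none of its norms, and by \eqref{eq:moments} dominated convergence applies as $h\to0$.

Let $\psi_r:=N\log(p_r*e^{\varphi/N})$ and $X_s:=\langle u_s,\psi_{t-s}\rangle$. By Lemma~\ref{lem:CH} we have $\|\psi_r\|_\infty\le4\|\varphi\|_\infty$, and the duality \eqref{eq:duality} gives
\[
  \E[e^{\langle u_t,\varphi\rangle}]-\E[e^{\langle\mu_t,\varphi\rangle}]
  =\E\bigl[e^{\langle\bar u,\psi_t\rangle}-e^{\langle\mu_0,\psi_t\rangle}\bigr]
  +\E\bigl[e^{X_t}-e^{X_0}\bigr].
\]
As $\bar u$ and $\mu_0$ are probability measures, the first term has modulus at most
\[
  e^{4\|\varphi\|_\infty}\E\bigl[|\langle\mu_0-\bar u,\psi_t\rangle|\bigr]
  \lesssim_\alpha e^{4\|\varphi\|_\infty}N^{-1/2}\mathcal E_{\mathrm{in}},
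\]
by Proposition~\ref{prop:initial} and Lemma~\ref{lem:cutoff}.

For the second term, write $a_s:=\nabla\psi_{t-s}$ and $b_s:=K_\varepsilon*a_s$. Equations \eqref{eq:weak} and \eqref{eq:HJB} yield
\[
  \mathrm{d}X_s=-\frac1{2N}\langle u_s,a_s^2\rangle\dd s-\frac1{\sqrt N}\langle f(u_s^+)b_s,\mathrm{d}W_s\rangle.
\]
(Apply the product rule to each Fourier mode and sum. This is legitimate because $\psi$ is smooth and only finitely many modes carry noise.) By \eqref{eq:moments},
\begin{equation}\label{eq:eX}
  \E[|e^{X_s}|^4]^{1/4}\lesssim e^{8\|\varphi\|_\infty}.
\end{equation}
Hence $\E\int_0^t|e^{X_s}|^2\|u_s\|_{L^1}\dd s<\infty$, and the stochastic integral in It\^o's formula for $e^X$ is a martingale. Therefore
\begin{equation}\label{eq:ito}
  \E\bigl[e^{X_t}-e^{X_0}\bigr]=\frac1{2N}\int_0^t\E[e^{X_s}D_s]\dd s,
\end{equation}
where, using $u_s=u_s^+-u_s^-$,
\[
  D_s:=\langle f(u_s^+)^2,b_s^2\rangle-\langle u_s,a_s^2\rangle
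  =\langle u_s,b_s^2-a_s^2\rangle+\langle f(u_s^+)^2-u_s^++u_s^-,b_s^2\rangle.
\]
Lemmas~\ref{lem:CH} and~\ref{lem:cutoff} give
\[
  \|a_s\|_\infty+\|b_s\|_\infty\lesssim(1\wedge\omega(t-s))\|\nabla\varphi\|_\infty,\qquad
  \|a_s-b_s\|_\infty\lesssim_\alpha\omega(t-s)\,\varepsilon^\alpha\|\varphi\|_{C^\alpha},
\]
and so
\[
  |D_s|\lesssim_\alpha\omega(t-s)\Bigl(\varepsilon^\alpha\|\nabla\varphi\|_\infty\|\varphi\|_{C^\alpha}\|u_s\|_{L^1}
  +\bigl(\|\mathrm{id}-f^2\|_\infty+\|u_s^-\|_{L^1}\bigr)\|\nabla\varphi\|_\infty^2\Bigr).
\]
By \eqref{eq:moments} and the bound \eqref{eq:negative} on the negative part, $\E[|D_s|^2]^{1/2}\lesssim_\alpha\omega(t-s)\,\mathcal E_{\mathrm{dyn}}$. We insert this and \eqref{eq:eX} into \eqref{eq:ito} by the Cauchy--Schwarz inequality. The claim follows because $\int_0^\infty\omega<\infty$ (Lemma~\ref{lem:kernels}).
\end{proof}

\begin{remark}\label{rem:compare}
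The statement in \cite{DDP26} assumes $\kappa\le1$ and $\kappa^2\|\varphi\|_\infty\le\gamma$. Its dynamic error has $\kappa$ in place of $\delta$ inside the exponential, and it carries the additional factor $\exp(C\kappa^2\rho_{\max}\|\varphi\|_\infty^2)$. The convention $\varepsilon\le1$ is tacit there and is used in the form $1/N\le\kappa^2$.

If $f=\sqrt{\cdot}$ and $\rho_{\min}>0$, the choice $\varepsilon=N^{-1/d}(\log N)^{3/d}$ from \cite{DDP26} makes the exponentials in $\mathcal E_{\mathrm{in}}$ and $\mathcal E_{\mathrm{dyn}}$ smaller than every power of $N$. For smooth $\varphi$ we may take any $\alpha$, and we recover the superpolynomial rate.
\end{remark}

\section{Exponential moments and the negative part of $u$}\label{sec:negative}

We use two classical inequalities. If $M$ is a real continuous local martingale with $M_0=0$, then $\E[e^{2M_t-2[M]_t}]\le1$. Applying the Cauchy--Schwarz inequality to $e^{\pm M_t}=e^{\pm M_t-[M]_t}e^{[M]_t}$, as in the usual comparison of the Novikov and Kazamaki criteria \cite[Chapter~VIII]{RY99}, we get
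\begin{equation}\label{eq:expmart}
  \E[e^{|M_t|}]\le2\,\E[e^{2[M]_t}]^{1/2}.
\end{equation}
Next, let $\eta$ be a measure of total mass $|\eta|\le1$ and let $(Y_y)$ be a measurable family of nonnegative random variables. H\"older's inequality then takes the form
\begin{equation}\label{eq:holder}
  \log\E\Bigl[\exp\int Y_y\,\eta(\mathrm{d}y)\Bigr]\le\int\log\E[e^{Y_y}]\,\eta(\mathrm{d}y).
\end{equation}
To see this when the right hand side is finite, put $Z_y=Y_y-\log\E[e^{Y_y}]$ and take expectations in Jensen's inequality $\exp\int Z\dd\eta\le\int e^Z\dd\eta+1-|\eta|$.

\begin{lemma}\label{lem:mgf}
For admissible $\lambda$, for $p\in\{1,\infty\}$ and for all $t\ge0$,
\[
  \bigl\|\log\E[e^{\lambda|v_t(\cdot)|}]\bigr\|_{L^p}\le\log4+A\lambda^2\delta^2\|\rho_0\|_{L^p}.
\]
\end{lemma}

\begin{proof}
The process $v$ is continuous and takes values in a finite-dimensional space of trigonometric polynomials. The stopping times $\tau_n:=\inf\{s:\|v_s\|_\infty\ge n\}$ therefore increase to infinity. Fix $n$ and put
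\[
  w_t:=|v_t|\one_{\{t<\tau_n\}},\qquad \ell_t(x):=\log\E[e^{\lambda w_t(x)}]\in[0,\lambda n].
\]
By \eqref{eq:constants} and Lemma~\ref{lem:kernels}\,ii), the kernel $Q_r:=4C_fA^{-1}\varepsilon^d|q_r|^2$ satisfies $\int_0^\infty\|Q_r\|_{L^1}\dd r\le1$.

For fixed $(t,x)$, consider the local martingale
\[
  M_r:=\frac\lambda{\sqrt N}\int_0^{r\wedge\tau_n}\bigl\langle f(u_s^+)\,q_{t-s}(x-\cdot),\mathrm{d}W_s\bigr\rangle,\qquad r\in[0,t].
\]
By \eqref{eq:mild}, $\lambda w_t(x)\le|M_t|$. For $s<\tau_n$ we have $f(u_s^+)^2\le C_f(2p_s*\rho_0+w_s)$ by \eqref{eq:u0}. Since $A\delta^2\lambda\le1$, it follows that
\begin{align*}
  2[M]_t&\le\frac{A\lambda^2\delta^2}2\int_0^tQ_{t-s}*(2p_s*\rho_0+w_s)(x)\dd s\\
  &\le\int_0^tQ_{t-s}*\bigl(A\lambda^2\delta^2\,p_s*\rho_0+\lambda w_s\bigr)(x)\dd s.
\end{align*}
We apply \eqref{eq:expmart}, and then \eqref{eq:holder} with the measure $Q_{t-s}(x-y)\dd y\dd s$. This gives the linear inequality
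\[
  \ell_t\le\log2+\frac12\int_0^tQ_{t-s}*\bigl(A\lambda^2\delta^2\,p_s*\rho_0+\ell_s\bigr)\dd s.
\]
By Young's convolution inequality, the finite number $S:=\sup_t\|\ell_t\|_{L^p}$ satisfies
\[
  S\le\log2+\tfrac12\bigl(A\lambda^2\delta^2\|\rho_0\|_{L^p}+S\bigr).
\]
Solve for $S$ and let $n\to\infty$, using monotone convergence.
\end{proof}

\begin{corollary}\label{cor:u}
For all $t\ge0$ and admissible $\lambda$ we have $\E[e^{\lambda\|u_t\|_{L^1}}]\le4e^{2\lambda}$. Moreover,
\begin{equation}\label{eq:negative}
  \E\bigl[\|u_t^-\|_{L^1}^2\bigr]^{1/2}\lesssim\delta\rho_{\max}^{1/2}\exp\Bigl(-c\frac{\rho_{\min}^2}{\delta^2\rho_{\max}}\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:holder} and the case $p=1$ of Lemma~\ref{lem:mgf},
\[
  \log\E[e^{\lambda\|v_t\|_{L^1}}]\le\log4+A\lambda^2\delta^2\le\log4+\lambda.
\]
The first claim follows because $\|u_t\|_{L^1}\le1+\|v_t\|_{L^1}$.

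For the second claim, put $\sigma:=\delta\rho_{\max}^{1/2}$, $\zeta:=\rho_{\min}/\sigma$ and $\lambda:=(1+\zeta)/(4A\sigma)$. This $\lambda$ is admissible, as $4A\delta^2\lambda=\delta\rho_{\max}^{-1/2}+\rho_{\min}/\rho_{\max}\le2$. By \eqref{eq:u0} we have $u_t\ge\rho_{\min}/2-|v_t|$. Since $y^2\le e^y$ for $y\ge0$, the case $p=\infty$ of the lemma gives, for almost every $x$,
\[
  \E[u_t^-(x)^2]\le\lambda^{-2}\,\E\bigl[e^{\lambda|v_t(x)|-\lambda\rho_{\min}/2}\bigr]
  \le4\lambda^{-2}e^{A\lambda^2\sigma^2-\lambda\sigma\zeta/2}
  \le64A^2\sigma^2e^{(1-\zeta^2)/(16A)}.
\]
Now integrate in $x$ and use $\|u_t^-\|_{L^1}\le\|u_t^-\|_{L^2}$.
\end{proof}

\section{The error in the initial condition}\label{sec:initial}

The next result corresponds to \cite[Proposition~4.1]{DDP26}, and it uses the same splitting along the event $G$. We again stay with exponential moments. Bernstein's classical argument bounds them at a point, and a reproducing kernel, as in the proof of Nikolskii's inequality, passes to the supremum.

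\begin{proposition}\label{prop:initial}
For every $\psi\in C(\T^d,\C)$,
\[
  \E\bigl[|\langle\mu_0-\bar u,\psi\rangle|\bigr]\lesssim N^{-1/2}\Bigl(\|\psi-K_\varepsilon*\psi\|_\infty
  +\|\psi\|_\infty\exp\Bigl(-c\frac{\rho_{\min}^2}{\kappa^2\rho_{\max}}\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Since $K_\varepsilon$ is even,
\[
  \langle\mu_0-\bar u,\psi\rangle=\langle\mu_0-\rho_0,\psi-K_\varepsilon*\psi\rangle
  +\one_{G^c}\langle\mu_0-\rho_0,K_\varepsilon*\psi\rangle.
\]
Independence gives $\E[|\langle\mu_0-\rho_0,\phi\rangle|^2]\le\|\phi\|_\infty^2/N$ for bounded $\phi$. By the Cauchy--Schwarz inequality it remains to show that
\begin{equation}\label{eq:bad}
  \PP(G^c)\lesssim\exp\Bigl(-c\frac{\rho_{\min}^2}{\kappa^2\rho_{\max}}\Bigr).
\end{equation}

Let $\lambda$ be admissible. Then $\lambda\nu(x)$ is the sum of the independent centered variables $Y_i=\frac\lambda N\bigl(K_\varepsilon(x-B_0^i)-K_\varepsilon*\rho_0(x)\bigr)$. By \eqref{eq:constants}, $|Y_i|\le1$ and $\sum_i\E[Y_i^2]\le A\lambda^2\delta^2\rho_{\max}$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$, applied to $\pm Y_i$, yields
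\[
  \E[e^{\lambda|\nu(x)|}]\le2e^{A\lambda^2\delta^2\rho_{\max}}.
\]
The kernel $\tilde K:=K_{\varepsilon r_0/r_1}$ satisfies $\nu=\tilde K*\nu$ and $1\le\|\tilde K\|_{L^1}\le\Lambda$. Jensen's inequality for the density $|\tilde K|/\|\tilde K\|_{L^1}$ therefore gives
\[
  \E\bigl[e^{\lambda\|\nu\|_\infty/\Lambda}\bigr]\le\|\tilde K\|_\infty\int_{\T^d}\E[e^{\lambda|\nu(y)|}]\dd y
  \lesssim\varepsilon^{-d}e^{A\lambda^2\delta^2\rho_{\max}}.
\]
By Markov's inequality with the admissible value $\lambda=\rho_{\min}/(4A\Lambda\delta^2\rho_{\max})$,
\[
  \PP(G^c)\lesssim\varepsilon^{-d}\exp\Bigl(-\frac{\rho_{\min}^2}{16A\Lambda^2\delta^2\rho_{\max}}\Bigr).
\]
Raise this to the power $\beta:=\delta^2/\kappa^2\le1$. Since $\PP(G^c)\le\PP(G^c)^\beta$ and $\varepsilon^{-d\beta}\le e$, we obtain \eqref{eq:bad}.
\end{proof}

\section{Duality and the cut-off error}\label{sec:HJB}

Let $\varphi\in C^\infty(\T^d,\C)$ with $\|\varphi\|_\infty\le N/4$. Then
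\begin{equation}\label{eq:disc}
  \|p_r*e^{\varphi/N}-1\|_\infty\le\|e^{\varphi/N}-1\|_\infty\le\frac{2\|\varphi\|_\infty}N\le\frac12.
\end{equation}
The principal branch of the logarithm thus defines a smooth function on $\R_+\times\T^d$,
\[
  H_r\varphi:=N\log(p_r*e^{\varphi/N}),\qquad H_0\varphi=\varphi.
\]
We first record the duality of \cite{KLvR19}, in the complex form used in \cite{DDP26}, together with the bounds that can be read off from this formula.

\begin{lemma}\label{lem:CH}
For such $\varphi$, the function $\psi_r=H_r\varphi$ satisfies
\begin{gather}
  \partial_r\psi_r=\frac12\Delta\psi_r+\frac1{2N}(\nabla\psi_r)^2,\label{eq:HJB}\\
  \E[e^{\langle\mu_r,\varphi\rangle}]=\E[e^{\langle\mu_0,\psi_r\rangle}],\label{eq:duality}\\
  \|\psi_r\|_\infty\le4\|\varphi\|_\infty,\qquad
  \|\nabla\psi_r\|_\infty\le4\omega(r)\|\varphi\|_\infty,\label{eq:CHbounds}
\end{gather}
and also $\|\nabla\psi_r\|_\infty\lesssim(1\wedge\omega(r))\|\nabla\varphi\|_\infty$.
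\end{lemma}

\begin{proof}
Equation \eqref{eq:HJB} is the heat equation for $e^{\psi_r/N}$. By independence, the conditional expectation of $e^{\langle\mu_r,\varphi\rangle}$ given the starting points is $\prod_i(p_r*e^{\varphi/N})(B_0^i)=e^{\langle\mu_0,\psi_r\rangle}$, which proves \eqref{eq:duality}. The bound on $\psi_r$ follows from \eqref{eq:disc} and $|\log(1+y)|\le2|y|$ for $|y|\le1/2$. Again by \eqref{eq:disc}, for every constant $b$,
\[
  |\nabla\psi_r|\le2N\bigl|\nabla p_r*(e^{\varphi/N}-b)\bigr|=2\bigl|p_r*(e^{\varphi/N}\nabla\varphi)\bigr|\le3\|\nabla\varphi\|_\infty.
\]
With $b=1$ the second expression is at most $4\omega(r)\|\varphi\|_\infty$. With $b=e^{\varphi(0)/N}$ it is at most $C\omega(r)\|\nabla\varphi\|_\infty$.
\end{proof}

Because $H_r\varphi$ depends holomorphically on $\varphi$, the two bounds \eqref{eq:CHbounds} already control the cut-off error to every order.

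\begin{lemma}\label{lem:cutoff}
Let $\varphi\in C^\infty(\T^d,\C)$ satisfy \eqref{eq:small}, and let $\psi_r=H_r\varphi$. For all $\alpha>0$ and $r\ge0$,
\[
  \|\psi_r-K_\varepsilon*\psi_r\|_\infty\lesssim_\alpha\varepsilon^\alpha\|\varphi\|_{C^\alpha},\qquad
  \|\nabla\psi_r-K_\varepsilon*\nabla\psi_r\|_\infty\lesssim_\alpha\omega(r)\,\varepsilon^\alpha\|\varphi\|_{C^\alpha}.
\]
\end{lemma}

\begin{proof}
We may assume $\varphi\ne0$. Let $m:=\lceil\alpha\rceil$ and $g:=K_{m\varepsilon r_1/r_0}*\varphi$. Then $g$ has only frequencies $|k|\le r_0/(m\varepsilon)$, and $\|g\|_\infty\le\Lambda\|\varphi\|_\infty$. Define $\theta\in[\varepsilon,1]$ by
\[
  \theta^m:=\max\Bigl\{\varepsilon^m,\frac{\|\varphi-g\|_\infty}{2\Lambda\|\varphi\|_\infty}\Bigr\}.
\]
By Lemma~\ref{lem:kernels}\,iv),
\begin{equation}\label{eq:theta}
  \theta^m\|\varphi\|_\infty\le\varepsilon^m\|\varphi\|_\infty+\|\varphi-g\|_\infty\lesssim_\alpha\varepsilon^\alpha\|\varphi\|_{C^\alpha}.
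\end{equation}

We join $0$ to $\varphi$ by a complex curve and follow the cut-off error along it:
\[
  \varphi_z:=zg+z^{m+1}(\varphi-g),\qquad F(z):=H_r\varphi_z-K_\varepsilon*H_r\varphi_z.
\]
Thus $F(1)=\psi_r-K_\varepsilon*\psi_r$. On the disc $|z|\le1/\theta$, the definition of $\theta$ and \eqref{eq:small} give
\[
  \|\varphi_z\|_\infty\le3\Lambda\|\varphi\|_\infty/\theta<N/4.
\]
Hence $F(z)(x)$ is smooth in $(z,x)$ and holomorphic in $z$ on a neighborhood of this disc. On the disc, \eqref{eq:CHbounds} yields
\begin{equation}\label{eq:Fbound}
  \|F(z)\|_\infty\lesssim\|\varphi\|_\infty/\theta,\qquad
  \|\nabla F(z)\|_\infty\lesssim\omega(r)\|\varphi\|_\infty/\theta.
\end{equation}

Now expand the exponential and the logarithm in $H_r\varphi_z$ around $z=0$. For $n\le m$, the coefficient of $z^n$ is a linear combination of products
\[
  (p_r*g^{n_1})\cdots(p_r*g^{n_j}),\qquad n_1+\dots+n_j=n.
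\]
These have only frequencies $|k|\le r_0/\varepsilon$, so convolution with $K_\varepsilon$ leaves them unchanged. It follows that $F$ and $\nabla F$ have a zero of order at least $m+1$ at $z=0$. We apply the Schwarz lemma at each $x$, that is, the maximum principle for $z^{-m-1}F$ and $z^{-m-1}\nabla F$ on $|z|\le1/\theta$. At $z=1$ it improves both bounds in \eqref{eq:Fbound} by the factor $\theta^{m+1}$:
\[
  \|F(1)\|_\infty\lesssim\theta^m\|\varphi\|_\infty,\qquad
  \|\nabla F(1)\|_\infty\lesssim\omega(r)\,\theta^m\|\varphi\|_\infty.
\]
The claim follows from \eqref{eq:theta}.
\end{proof}

\appendix
\section{Kernel estimates}

The following facts are standard. The use of ii) to bound Dean--Kawasaki fluctuations comes from \cite{CF23}, by way of \cite{DDP26}, and iv) is Jackson's inequality.

\begin{lemma}\label{lem:kernels}
\leavevmode
\begin{enumerate}
\item[i)] $\|K_h\|_{L^1}\lesssim1$ for all $h>0$, and $\|K_h\|_\infty+\|K_h\|_{L^2}^2\lesssim h^{-d}$ for $h\le1$.
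\item[ii)] $\int_0^\infty\|q_r\|_{L^2}^2\dd r\le\|K_\varepsilon\|_{L^2}^2$.
\item[iii)] $\int_0^\infty\omega(r)\dd r<\infty$.
\item[iv)] For $\alpha,h>0$ we have $\|\varphi\|_\infty\lesssim_\alpha\|\varphi\|_{C^\alpha}$ and $\|\varphi-K_h*\varphi\|_\infty\lesssim_\alpha h^\alpha\|\varphi\|_{C^\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By Poisson summation, $K_h$ is the periodization of $h^{-d}\check\chi(\cdot/h)$, where $\check\chi$ is the inverse Fourier transform of $\chi$ on $\R^d$. Hence $\|K_h\|_{L^1}\le\|\check\chi\|_{L^1(\R^d)}$. For $h\le1$, the kernel has $O(h^{-d})$ nonzero Fourier coefficients, each bounded by $\|\chi\|_\infty$.

ii) By Parseval's identity, the integral equals
\[
  \sum_k\chi(\varepsilon k)^2\int_0^\infty4\pi^2|k|^2e^{-4\pi^2|k|^2r}\dd r=\sum_{k\ne0}\chi(\varepsilon k)^2.
\]

iii) Since $p_r$ is a periodized Gaussian, $\omega(r)\le\sqrt{d/r}$. For $r\ge1$, Parseval's identity gives $\omega(r)\le\|\nabla p_r\|_{L^2}\lesssim e^{-2\pi^2r}$.

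iv) Summing $\|\Delta_j\varphi\|_\infty\le2^{-j\alpha}\|\varphi\|_{C^\alpha}$ over all $j$ gives the first bound. We have $K_h*\Delta_j\varphi=\Delta_j\varphi$ unless $2^j\gtrsim1/h$. Summing over these $j$ and using i) gives the second.
\end{proof}

\end{document}
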